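\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}[1]{\mathcal{#1}}

\title{The optimal blow-up bound for ultra maximal $K_r$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex $K_r$-free graph is $\eps$-ultra maximal if every two non-adjacent vertices have at least $\eps n^{r-2}$ copies of $K_{r-2}$ in their common neighborhood. Liu, Shangguan, Skokan and Xu proved that such a graph is a blow-up of a graph on $2^{O_r(\frac1\eps\log\frac1\eps)}$ vertices, and that $2^{\Omega_r(1/\eps)}$ vertices may be needed. We show that the answer is $2^{\Theta_r(1/\eps)}$. Moreover, we determine the constant in the exponent to within a factor of $4/3$ for every $r$: for small $\eps$, the natural logarithm of the optimal size lies between $0.367$ and $0.49$ times $\frac{1}{(r-2)^{r-2}\eps}$.

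We also show that the largest chromatic number of these graphs is $\eps^{-1+o(1)}$. The upper bounds come from an entropy inequality for $k$-dominating independent sets. It implies that an $n$-vertex graph has at most $1.64^{n/k}$ such sets, which improves the bound of Gerbner, Keszegh, Methuku, Patk\'os and Vizer for every $k\ge3$.
\end{abstract}

\section{Introduction}
\subsection{Overview}
Dense graphs without a large clique tend to have a simple structure. Erd\H{o}s and Simonovits~\cite{ES} asked which minimum degree forces a $K_r$-free graph to have bounded chromatic number. The threshold is $\frac{2r-5}{2r-3}n$, by work of Thomassen~\cite{Tho} for triangles and of Goddard and Lyle~\cite{GL} and Nikiforov~\cite{Nik} in general. Above this threshold the graph even has a $K_r$-free homomorphic image of bounded size~\cite{Luc,GL,OS}. The survey of Huang and Liu~\cite{HL} describes the many later developments.

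Liu, Shangguan, Skokan and Xu~\cite{LSSX} found that these conclusions follow from a much weaker hypothesis. Call an $n$-vertex $K_r$-free graph $G$ \emph{$\eps$-ultra maximal} if $G[N(u)\cap N(v)]$ contains at least $\eps n^{r-2}$ copies of $K_{r-2}$ whenever $u,v$ are distinct and non-adjacent. Complete graphs satisfy this vacuously, and we exclude them throughout. We write $G=F[\cdot]$ if $G$ is a \emph{blow-up} of $F$, that is, if $G$ arises from $F$ by replacing vertices with non-empty independent sets and edges with complete bipartite graphs.

\begin{theorem}[\cite{LSSX}]\label{thm:old}
Let $r\ge3$ and $\eps>0$. Every $\eps$-ultra maximal $K_r$-free graph is a blow-up of a maximal $K_r$-free graph on at most $2^{O((\frac1\eps+r)\log\frac1\eps)}$ vertices.
\end{theorem}

They also gave examples that need about $2^{1/(8r^r\eps)}$ vertices. To our knowledge neither bound has been improved since. Their proof bounds the VC-dimension by $O(\frac1\eps+r)$ and then applies Haussler's packing lemma~\cite{Hau}, which introduces the factor $\log\frac1\eps$. Our first result removes this factor.

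\begin{theorem}\label{thm:upper}
Let $r\ge3$, $\eps>0$ and let $G$ be an $\eps$-ultra maximal $K_r$-free graph. Then $G=F[\cdot]$ for a maximal $K_r$-free graph $F$ with
\[
|F|\le\exp\Big(\frac{0.49}{(r-1)^{r-3}\,\eps}\Big).
\]
If $\eps$ is sufficiently small in terms of $r$, then moreover
\[
|F|\le\exp\Big(\frac{0.49}{(r-2)^{r-2}\,\eps}\Big).
\]
\end{theorem}

The second bound is optimal in both $\eps$ and $r$, up to a factor smaller than $4/3$ in the exponent. Let $\phi=\frac{1+\sqrt5}{2}$ and $c_0=2\phi^{-2}\log\phi=0.3676\ldots$

\begin{theorem}\label{thm:lower}
Fix $r\ge3$. As $\eps\to0$, there are $\eps$-ultra maximal $K_r$-free graphs all of whose $K_r$-free homomorphic images have at least
\[
\exp\Big(\frac{c_0-o(1)}{(r-2)^{r-2}\,\eps}\Big)
\]
vertices.
\end{theorem}

For triangles and small $\eps$, the optimal size of $F$ thus lies between $1.44^{1/\eps}$ and $1.64^{1/\eps}$.

\subsection{Chromatic number}
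Another main result of~\cite{LSSX}, proved through a $(p,q)$-theorem, is that $\eps$-ultra maximal $K_r$-free graphs have chromatic number $O_{r,\eps}(1)$. For $r=3$ and minimum degree $\beta n$, the bound $O(\frac{1}{\eps\beta}\log\frac1\beta)$ follows from their VC-dimension estimate and the $\eps$-net theorem~\cite{HW}. It also follows from the dense neighborhood lemma of Bourneuf, Charbit and Thomass\'e~\cite{BCT}. We obtain a nearly linear bound for all $r$, with no degree assumption.

\begin{theorem}\label{thm:chi}
Let $r\ge3$ and let $G$ be an $n$-vertex $\eps$-ultra maximal $K_r$-free graph. Then
\[
\chi(G)\le\frac1\eps\Big(1+\log\frac1\eps\Big)^2+1.
\]
More generally, if every neighborhood in $G$ contains at least $\beta n^{r-2}$ copies of $K_{r-2}$, where $\beta>0$, then $\chi(G)\le\frac1\eps(1+\log\frac1\beta)^2+1$.
\end{theorem}

The next theorem shows that the exponent of $1/\eps$ is best possible.

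\begin{theorem}\label{thm:chilower}
For every $r\ge3$ there is $\beta>0$ such that, for all sufficiently small $\eps$, some $\eps$-ultra maximal $K_r$-free graph $G$ satisfies
\[
\chi(G)\ge\frac{1}{36(r-2)^{r-2}\,\eps}
\]
and has at least $\beta|G|^{r-2}$ copies of $K_{r-2}$ in every neighborhood.
\end{theorem}

\subsection{An application to dominating independent sets}
An independent set $I$ is \emph{$k$-dominating} if every vertex outside $I$ has at least $k$ neighbors in $I$. For $k=1$ these are the maximal independent sets, which were counted by Moon and Moser~\cite{MM}. Nagy~\cite{Nagy} proved that the maximum number of $k$-dominating independent sets in an $n$-vertex graph is $(\zeta_k+o(1))^n$, where $\sqrt2\le\zeta_k^k\le2^{k/(k+1)}$ for $k\ge3$. Gerbner, Keszegh, Methuku, Patk\'os and Vizer~\cite{GKMPV} improved the upper bound to $2.053^{1/(1.053+1/k)}$, which increases from about $1.68$ to about $1.98$ as $k$ grows. They also showed that $\zeta_k^k\ge36^{1/9}\approx1.489$ for even $k$.

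\begin{theorem}\label{thm:kdis}
For every real $k>0$, an $n$-vertex graph has at most $e^{0.49n/k}$ independent sets that are $k$-dominating. In particular $\zeta_k^k<1.64$ for all $k$.
\end{theorem}

The two problems are closely linked. We show in Lemma~\ref{lem:aux} that the neighborhoods of an ultra maximal graph become $k$-dominating independent sets in an auxiliary graph on its $(r-2)$-cliques. Together with Nagy's bound, this reduction already gives $|F|\le2^{O(1/\eps)}$. The constant $0.49$, the dependence on $r$ and Theorem~\ref{thm:chi} come from an entropy inequality, Theorem~\ref{thm:entropy}.

\medskip
{\bf\noindent Notations.} We write $|G|$ for the number of vertices of $G$ and $N(v)$ for the neighborhood of $v$. Logarithms are natural, and $H(\nu)=-\sum_I\nu(I)\log\nu(I)$ is the entropy of a distribution $\nu$ on a finite set.

\medskip
{\bf\noindent Structure of this paper.} Section~\ref{sec:entropy} contains the entropy inequality and the proof of Theorem~\ref{thm:kdis}. We prove Theorems~\ref{thm:upper} and~\ref{thm:chi} in Section~\ref{sec:upper}, and Theorems~\ref{thm:lower} and~\ref{thm:chilower} in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} discusses what remains open.

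\section{An entropy framework}\label{sec:entropy}
In this section we bound the entropy of a random $k$-dominating independent set by a sum of one-vertex terms. The form of these terms is suggested by revealing the elements of the set at random times, in the spirit of Radhakrishnan's proof of Bregman's theorem~\cite{Rad}. The proof itself is a short variational argument.

\subsection{The potential function}
Let $\psi(0)=0$ and
\[
\psi(p)=p\int_0^{\log(1/p)}\frac{u}{1-e^{-u}}\,du\quad(0<p\le1),\qquad
g(p)=\frac{p\log(1/p)}{1-p}\quad(0<p<1).
\]
The function $\psi$ is non-negative and continuous on $[0,1]$, smooth on $(0,1)$, and vanishes at $0$ and $1$. Put $\gamma=\max\psi$.

\begin{lemma}\label{lem:psi}
The following hold.
\begin{enumerate}[(a)]
\item $\psi(p)-p\psi'(p)=g(p)$ on $(0,1)$, the function $g$ is increasing, and $\psi$ is strictly concave.
\item $\gamma<0.489$.
\item If $0<\beta<1$ and $L=\log\frac1\beta$, then $\psi(p)\le(1+L)\beta+\frac{L^2}{2}p$ for all $p\in[0,1]$.
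\end{enumerate}
\end{lemma}
\begin{proof}
(a) Differentiating gives $\psi'(p)=\psi(p)/p-\log(1/p)/(1-p)$, which is the identity. Differentiating the identity gives $-p\psi''(p)=g'(p)=(p-1-\log p)/(1-p)^2>0$.

(b) Since $x\coth x\le1+x^2/3$, we have $\frac{u}{1-e^{-u}}=\frac u2+\frac u2\coth\frac u2\le1+\frac u2+\frac{u^2}{12}$. Hence $\psi(e^{-L})\le e^{-L}P(L)$, where $P(L)=L+\frac{L^2}{4}+\frac{L^3}{36}$. The derivative of $e^{-L}P(L)$ is $e^{-L}(1-\frac L2-\frac{L^2}{6}-\frac{L^3}{36})$, which is positive on $[0,1.3]$. So the maximum is attained at some $L_*>1.3$, and there $P(L_*)=P'(L_*)$. As $e^{-L}P'(L)$ is decreasing for $L\ge0$, we get $\gamma\le e^{-1.3}P'(1.3)<0.489$.

(c) From $\frac{u}{1-e^{-u}}\le1+u$ we get $g(\beta)\le(1+L)\beta$ and $\psi'(\beta)\le L+\frac{L^2}{2}-\frac{L}{1-\beta}\le\frac{L^2}{2}$. By concavity, $\psi(p)\le\psi(\beta)+\psi'(\beta)(p-\beta)=g(\beta)+p\psi'(\beta)$.
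\end{proof}

For $0<p<1$ and $0\le q\le1$, let
\[
D(q,p)=\psi(p)+\psi'(p)(q-p)-\psi(q).
\]
By Lemma~\ref{lem:psi}(a), we have $D(q,p)\ge0$, with equality only if $q=p$, and $D(0,p)=g(p)$.

\subsection{The entropy inequality}
For the rest of this section, fix a graph $A$, a real $k>0$, and a non-empty family $\C I$ of $k$-dominating independent sets of $A$. For a probability distribution $\nu$ on $\C I$, put
\[
p_x=\nu(\{I:x\in I\})\qquad\text{and}\qquad\Psi(\nu)=\frac1k\sum_{x\in V(A)}\psi(p_x).
\]
Call $x$ \emph{free} if $0<p_x<1$. Both $H$ and $\Psi$ are continuous on the compact set of distributions on $\C I$, so the maximizers below exist.

\begin{lemma}\label{lem:max}
Let $\theta>0$ and let $\nu$ maximize $H-\theta\Psi$. Let $E\subseteq\C I$ satisfy $\nu(E)>0$, and let $q_x$ be the probability that $x\in I$ conditioned on $I\in E$. Then
\[
\frac\theta k\sum_{x\text{ free}}D(q_x,p_x)\le\log\frac1{\nu(E)}.
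\]
\end{lemma}
\begin{proof}
Let $\nu'=\nu(\,\cdot\mid E)$ and $\nu_t=\nu+t(\nu'-\nu)$. For small $|t|$, this is a distribution with the same support as $\nu$. A vertex that is not free has the same marginal under $\nu$, $\nu'$ and $\nu_t$. Hence $t\mapsto H(\nu_t)-\theta\Psi(\nu_t)$ is differentiable at $0$, and its derivative there vanishes. The derivative of $H(\nu_t)$ at $0$ is
\[
-\sum_{I:\,\nu(I)>0}(\nu'(I)-\nu(I))\log\nu(I)=H(\nu')+\log\frac1{\nu(E)}-H(\nu).
\]
Therefore
\[
H(\nu')-H(\nu)+\log\frac1{\nu(E)}=\frac\theta k\sum_{x\text{ free}}\psi'(p_x)(q_x-p_x).
\]
On the other hand, comparing $\nu$ with $\nu'$ gives
\[
H(\nu')-H(\nu)\le\frac\theta k\sum_{x\text{ free}}\big(\psi(q_x)-\psi(p_x)\big).
\]
The last two displays imply the lemma.
\end{proof}

\begin{theorem}\label{thm:entropy}
Every probability distribution $\nu$ on $\C I$ satisfies $H(\nu)\le\Psi(\nu)$.
\end{theorem}
\begin{proof}
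We may assume that $\nu$ maximizes $H-\Psi$. Let $R$ be the set of free vertices. If $R$ is empty, then $\nu$ is concentrated on one set and $H(\nu)=\Psi(\nu)=0$. Suppose that $R$ is not empty.

For $y\in R$, apply Lemma~\ref{lem:max} with $\theta=1$ and $E=\{I:y\in I\}$. Here $q_y=1$, so $D(q_y,p_y)>0$. Also $q_x=0$ for every neighbor $x$ of $y$. Thus
\[
\sum_{x\in N(y)\cap R}g(p_x)<k\log\frac1{p_y}.
\]
Multiplying by $p_y$ and summing over $y\in R$, we obtain
\begin{equation}\label{eq:strict}
\sum_{x\in R}g(p_x)\sum_{y\in N(x)\cap R}p_y<k\sum_{y\in R}p_y\log\frac1{p_y}.
\end{equation}
Let $x\in R$. No neighbor $y$ of $x$ has $p_y=1$, because $p_x>0$. So the inner sum in~\eqref{eq:strict} equals the expectation of $|N(x)\cap I|$, which is at least $k(1-p_x)$ by $k$-domination. Since $(1-p)g(p)=p\log\frac1p$, the left side of~\eqref{eq:strict} is at least the right side, a contradiction.
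\end{proof}

Taking $\nu$ uniform gives
\begin{equation}\label{eq:count}
\log|\C I|\le\gamma|A|/k,
\end{equation}
which proves Theorem~\ref{thm:kdis}. A non-uniform choice of $\nu$ yields small transversals.

\begin{cor}\label{cor:hit}
Let $0<\beta<1$ and $L=\log\frac1\beta$. If $|I|\ge\beta|A|>0$ for all $I\in\C I$, then some set of at most $(1+L+\frac{L^2}{2})\frac{|A|}{k}+1$ vertices meets every member of $\C I$.
\end{cor}
\begin{proof}
Let $a=L^2/2$, $Z=\sum_{I\in\C I}e^{-a|I|/k}$ and $\nu(I)=e^{-a|I|/k}/Z$. By Theorem~\ref{thm:entropy} and Lemma~\ref{lem:psi}(c),
\[
\log Z=H(\nu)-\frac ak\sum_xp_x\le\frac1k\sum_x\big(\psi(p_x)-ap_x\big)\le\frac{(1+L)\beta|A|}{k}.
\]
Let $\lambda=1+L+a$, and select each vertex independently with probability $1-e^{-\lambda/k}\le\lambda/k$. The expected number of members of $\C I$ with no selected vertex is
\[
\sum_{I\in\C I}e^{-\lambda|I|/k}\le Ze^{-(1+L)\beta|A|/k}\le1.
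\]
Adding one vertex from each such member gives a transversal of expected size at most $\lambda|A|/k+1$.
\end{proof}

\section{The optimal blow-up bound}\label{sec:upper}
Throughout this section, $G$ is an $n$-vertex $\eps$-ultra maximal $K_r$-free graph and $k=\eps n^{r-2}$.

\subsection{An auxiliary graph on cliques}
Let $A$ be the graph whose vertices are the $(r-2)$-cliques of $G$, two cliques being adjacent if some vertex of one is adjacent in $G$ to all vertices of the other. For $v\in V(G)$, let
\[
I_v=\{K\in V(A):K\subseteq N(v)\},\qquad\text{and put}\qquad\C I=\{I_v:v\in V(G)\}.
\]
Zykov's theorem~\cite{Zyk} says that an $n$-vertex $K_r$-free graph has at most $\binom{r-1}{s}(\frac{n}{r-1})^s$ copies of $K_s$. Hence
\begin{equation}\label{eq:zykov}
\frac{|A|}{k}\le\frac{1}{(r-1)^{r-3}\,\eps}\le\frac1\eps.
\end{equation}

\begin{lemma}\label{lem:aux}
The following hold.
\begin{enumerate}[(a)]
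\item Each $I_v$ is a $k$-dominating independent set of $A$, and $|I_v|\ge k$.
\item If $N(u)\ne N(v)$, then $I_u\ne I_v$, and $h(u)\ne h(v)$ for every homomorphism $h$ from $G$ to a $K_r$-free graph.
\end{enumerate}
\end{lemma}
\begin{proof}
We first check that
\begin{equation}\label{eq:codeg}
|I_x\cap I_v|\ge k\quad\text{whenever }x\notin N(v),\text{ including }x=v.
\end{equation}
This is immediate from the hypothesis unless $x=v$ and $v$ is adjacent to all other vertices. In that case, take distinct non-adjacent vertices $a,b$, which exist as $G$ is not complete. Map $K\in I_a\cap I_b$ to itself if $v\notin K$, and to $(K\setminus\{v\})\cup\{a\}$ otherwise. This is an injection into $I_v$, so $|I_v|\ge k$.

(a) If $K,K'\in I_v$ and $x\in K$ is adjacent to all of $K'$, then $K'\cup\{x,v\}$ is an $r$-clique. So $I_v$ is independent. If $K\notin I_v$, pick $x\in K\setminus N(v)$. Every member of $I_x\cap I_v$ is a neighbor of $K$ in $A$, and~\eqref{eq:codeg} finishes the proof.

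(b) By symmetry we may assume that there is $x\in N(u)\setminus N(v)$. Pick $K\in I_x\cap I_v$. Then $K\notin I_u$, as otherwise $K\cup\{x,u\}$ is an $r$-clique. Similarly, if $h(u)=h(v)$, then $h(K)\cup\{h(x),h(u)\}$ is an $r$-clique.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $F$ be the subgraph of $G$ induced by one vertex from each class of vertices with equal neighborhoods. Then $G=F[\cdot]$, and $F$ is maximal $K_r$-free because $G$ is. By Lemma~\ref{lem:aux}(b), $|F|=|\C I|$. The first bound now follows from Lemma~\ref{lem:aux}(a),~\eqref{eq:count} and~\eqref{eq:zykov}.

For the second bound, let $s=r-2$. The idea is that, at a small cost in entropy, we may pass to a distribution whose likely cliques almost never extend to $(s+1)$-cliques on the vertices they cover. There are then at most about $(n/s)^s$ likely cliques.

Choose $0<\delta<1$, depending only on $r$, so that $\eta:=\delta+\max_{[0,\delta]}\psi\le0.0005\,s^{-s}$. Let $\nu$ maximize $H-\delta\Psi$ over the distributions on $\C I$, and let $\nu_0$ be the uniform distribution. By Theorem~\ref{thm:entropy} and~\eqref{eq:zykov},
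\[
\log|F|=H(\nu_0)\le H(\nu)+\delta\Psi(\nu_0)\le\Psi(\nu)+\frac\delta\eps.
\]
Call $K\in V(A)$ \emph{heavy} if $p_K\ge\delta$, where marginals are taken with respect to $\nu$. Let $\C H$ be the family of heavy cliques. Splitting $\Psi(\nu)$ according to whether a clique is heavy, we obtain
\begin{equation}\label{eq:heavy}
\eps\log|F|\le\gamma\frac{|\C H|}{n^s}+\eta.
\end{equation}
Let $U\subseteq V(G)$ be the union of the heavy cliques. Call $(K,y)$ a \emph{bad pair} if $K\in\C H$, $y\in U$ and $K\subseteq N(y)$.

\begin{claim}\label{cl:bad}
There are at most $C\eps n^{s+1}$ bad pairs, where $C=\frac{\log(1/\delta)}{\delta g(\delta)}$.
\end{claim}
\begin{poc}
Fix $y\in U$ and let $E=\{I_v:v\in N(y)\}$. Some heavy clique contains $y$, and every member of $\C I$ containing that clique lies in $E$. So $\nu(E)\ge\delta$. If $(K,y)$ is bad, then no $I_v$ with $v\in N(y)$ contains $K$, since $K\cup\{y,v\}$ would be an $r$-clique. Thus $\delta\le p_K\le1-\delta$ and, in the notation of Lemma~\ref{lem:max}, $D(q_K,p_K)=g(p_K)\ge g(\delta)$. By that lemma with $\theta=\delta$, the vertex $y$ lies in at most $Ck$ bad pairs.
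\end{poc}

\begin{claim}\label{cl:few}
For every integer $m\ge s$,
\[
\frac{|\C H|}{n^s}\le\frac{(m/s)^s}{s!\binom ms}+C\eps m^{s+1}.
\]
\end{claim}
\begin{poc}
Choose $x_1,\dots,x_m\in V(G)$ independently and uniformly, and let $S=\{x_1,\dots,x_m\}$. Let $X$ be the number of $s$-sets $J\subseteq[m]$ with $\{x_j:j\in J\}\in\C H$. Then $X\le\binom ms$ and $\mathbb EX=s!\binom ms|\C H|/n^s$. By Claim~\ref{cl:bad}, the probability that $K\cup\{y\}\subseteq S$ for some bad pair $(K,y)$ is at most $C\eps m^{s+1}$. So it suffices to show that $X\le(m/s)^s$ when $S$ contains no bad pair.

We use the symmetrization of Motzkin and Straus~\cite{MS}. Consider
\[
Q(z)=\sum_{K\in\C H,\ K\subseteq S}\ \prod_{x\in K}z_x
\]
on non-negative vectors $(z_x)_{x\in S}$ with sum $m$. Its value at the vector of multiplicities is $X$. Take a maximizer $z$ with minimal support $T$. We may assume that $Q(z)>0$, so $T$ contains a heavy clique $K$. Any two vertices of $T$ lie in a common heavy clique. Otherwise $Q$ is an affine function of the weight moved between them, and we could shrink the support without decreasing $Q$. Hence any $y\in T\setminus K$ would form a bad pair with $K$. So $T=K$, and $X\le Q(z)\le(m/s)^s$ by the AM--GM inequality.
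\end{poc}

Choose $m$ large in terms of $r$, and then $\eps$ small. Claim~\ref{cl:few} gives $|\C H|/n^s\le1.001\,s^{-s}$. By~\eqref{eq:heavy},
\[
\eps\log|F|\le(0.489\cdot1.001+0.0005)\,s^{-s}<0.49\,s^{-s}.
\]
This completes the proof of Theorem~\ref{thm:upper}.\qed

\subsection{Proof of Theorem~\ref{thm:chi}}
By Lemma~\ref{lem:aux}(a), we may always take $\beta=\eps$, so it suffices to prove the second statement. Its hypothesis forces $\beta<1$ and gives $|I_v|\ge\beta n^{r-2}\ge\beta|A|$ for every $v$. By Corollary~\ref{cor:hit} and~\eqref{eq:zykov}, there is a family of at most $\frac1\eps(1+\log\frac1\beta)^2+1$ cliques of order $r-2$ that meets every $I_v$. The common neighborhoods of these cliques cover $V(G)$. Each of them is independent, as $G$ is $K_r$-free.\qed

\section{Constructions}\label{sec:lower}
Both constructions start from a weighted graph and add one vertex for each member of a family of independent sets. The example in~\cite{LSSX} has this form, with a matching as the starting graph. The next lemma isolates what is needed. We write $w(S)$ for the total weight of a set $S$.

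\begin{lemma}\label{lem:complete}
Let $B$ be a triangle-free graph with positive rational vertex weights $w$, let $\C I$ be a non-empty family of independent sets of $B$, and let $t$ be a positive integer. Suppose that
\begin{enumerate}[(i)]
\item $w(I)\ge2$ and $w(N_B(x)\cap I)\ge1$ for all $I\in\C I$ and $x\notin I$;
\item $w(I\cap J)\ge1$ for all intersecting $I,J\in\C I$, and no three members of $\C I$ are pairwise disjoint;
\item any two vertices of $B$ that are equal or non-adjacent lie together in at least $2|\C I|/t$ members of $\C I$.
\end{enumerate}
Put $W=w(V(B))+t$. Then for every $r\ge3$ there is a $\frac{1}{(r-2)^{r-2}W}$-ultra maximal $K_r$-free graph $G$ that contains the disjointness graph of $\C I$ and has no $K_r$-free homomorphic image on fewer than $|\C I|$ vertices.
\end{lemma}
\begin{proof}
Extend $B$ to a graph $B^+$ on $V(B)\cup\C I$ by joining each $I\in\C I$ to its elements and to the members of $\C I$ disjoint from it. Give each member of $\C I$ weight $t/|\C I|$, so that the total weight is $W$.

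The graph $B^+$ is triangle-free. Indeed, a triangle with $0$, $1$, $2$ or $3$ vertices in $\C I$ would give, respectively, a triangle in $B$, an edge inside a member of $\C I$, an element of two disjoint sets, or three pairwise disjoint members. By (i) and (iii), every neighborhood in $B^+$ has weight at least $2$. Two non-adjacent vertices have a common neighborhood of weight at least $1$. This follows from (iii) if both lie in $V(B)$, from (i) if exactly one does, and from (ii) if neither does.

Let $G_0$ be a blow-up of $B^+$ with class sizes proportional to the weights, and let $n_0=|G_0|$. Then non-adjacent vertices of $G_0$ have at least $n_0/W$ common neighbors, and $e(G_0)\ge n_0^2/W$. Let $G$ be the complete join of $G_0$ and $r-3$ independent sets of size $n_0$. It is $K_r$-free and has $n=(r-2)n_0$ vertices. The common neighborhood of a non-adjacent pair in $G_0$ contains at least $\frac{n_0}{W}n_0^{r-3}$ copies of $K_{r-2}$. For a pair in one of the added sets, the number is at least $e(G_0)n_0^{r-4}$. Both quantities are at least $\frac{n^{r-2}}{(r-2)^{r-2}W}$.

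Finally, distinct members of $\C I$ have distinct neighborhoods in $B^+$. The assertion about homomorphic images therefore follows from Lemma~\ref{lem:aux}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{constr}
Let $d$ be large, $p=1/\phi$ and $m=\lceil pd\rceil$. Let $B$ be the bipartite graph on $[d]\cup\binom{[d]}2$ in which each pair is joined to its two elements. Elements have weight $1$ and pairs have weight $\frac1{m-1}$. Let $\C I$ consist of the independent sets
\[
I_T=([d]\setminus T)\cup\binom T2,\qquad T\subseteq[d],\ |T|=m.
\]
\end{constr}

We verify the conditions of Lemma~\ref{lem:complete}. Clearly $w(I_T)\ge d-m\ge2$. An element outside $I_T$ lies in $T$, so it is adjacent to $m-1$ pairs of $I_T$. A pair outside $I_T$ contains an element of $I_T$. This gives (i).

Any two $m$-subsets $T,T'$ share at least $2m-d\ge d/5$ elements, and the pairs inside $T\cap T'$ have total weight at least $1$ for large $d$. This gives (ii).

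For (iii), take two vertices of $B$ that are equal or non-adjacent. The event that both lie in $I_T$ prescribes, without contradiction, whether each of at most four elements belongs to $T$. Since $p$ and $1-p$ both exceed $\frac13$, this event has probability at least $3^{-4}$ for a uniform $T$ and large $d$. So we may take $t=162$.

Now
\[
W=d+\frac{\binom d2}{m-1}+162=\frac{1+2p}{2p}\,d+O(1).
\]
Using $1-p=p^2$ and Stirling's formula, we find
\[
\log|\C I|=\log\binom dm=p(1+2p)\,d\log\phi-O(\log d)=c_0W-O(\log W).
\]
Given a small $\eps$, take the largest $d$ for which $W\le\frac{1}{(r-2)^{r-2}\eps}$. Then $W$ is within $O(1)$ of this bound, and Lemma~\ref{lem:complete} proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:chilower}}
As in Hajnal's construction for the chromatic threshold (see~\cite{ES}), we attach a Kneser graph to its ground set. To obtain condition (i), we add a bipartite version of the shift graph. Alon~\cite{Alon} used the shift graph for the related problem of hitting all maximum independent sets.

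\begin{constr}
Let $m\ge512$, and let $X=X_1\cup X_2$, where $X_1,X_2$ are disjoint sets of size $5m$. An \emph{arc} is an ordered pair $(x,y)$ with $x$ and $y$ in different parts. The vertices of $B$ are the elements of $X$, with weight $1$, and the arcs, with weight $\frac1{2m}$. Join each arc $(x,y)$ to the element $x$ and to every arc of the form $(y,z)$. Let $\C I$ consist of the sets
\[
I_S=S\cup\{\text{arcs }(x,y):x\notin S,\ y\in S\},
\]
where $S\subseteq X$ and $|S\cap X_1|=|S\cap X_2|=2m$.
\end{constr}

Adjacent arcs start in different parts, so the arcs induce a bipartite graph. The neighbors of an element $x$ are arcs starting at $x$, and these are pairwise non-adjacent. Thus $B$ is triangle-free.

Each vertex of $B$ belongs to $I_S$ exactly when a certain requirement on $S$ holds. The requirement is $x\in S$ for an element $x$, and it is $x\notin S$, $y\in S$ for an arc $(x,y)$. Two vertices are adjacent if and only if one requires some element to lie in $S$ and the other requires it to lie outside $S$. Hence each $I_S$ is independent. Moreover, two equal or non-adjacent vertices impose a consistent requirement on at most four elements. A uniform $S$ satisfies it with probability at least $(\frac{2m-3}{5m})^4\ge\frac1{256}$. So (iii) holds with $t=m$.

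For (i), note that $w(I_S)\ge4m$. An element $x\notin S$ is adjacent to $2m$ arcs $(x,y)\in I_S$. Consider an arc $(x,y)\notin I_S$. If $x\in S$, then the arc has the neighbor $x\in I_S$. Otherwise $y\notin S$, and the arc is adjacent to $2m$ arcs $(y,z)\in I_S$. In each case these neighbors have total weight $1$.

For (ii), if $S\cap S'\ne\varnothing$, then $w(I_S\cap I_{S'})\ge1$. If $S\cap S'=\varnothing$, then $I_S\cap I_{S'}=\varnothing$, because a common arc would end in $S\cap S'$. No three of the sets $S$ are pairwise disjoint, as $3\cdot2m>5m$.

Here $W=10m+25m+m=36m$. Take $m=\lfloor\frac{1}{36(r-2)^{r-2}\eps}\rfloor$, and let $G$ be the $\eps$-ultra maximal graph given by Lemma~\ref{lem:complete}. Identify $X_1$ with $X_2$, and consider the sets $S$ with the same trace on both parts. They show that the disjointness graph of $\C I$ contains the Kneser graph on the $2m$-subsets of a $5m$-set. By Lov\'asz's theorem~\cite{Lov}, this Kneser graph has chromatic number $5m-2\cdot2m+2=m+2$. Hence $\chi(G)\ge m+2$, which gives the required bound.

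Finally, in the notation of the proof of Lemma~\ref{lem:complete}, every neighborhood in $B^+$ has weight at least $m/256$. So $G_0$ has minimum degree at least $10^{-4}n_0$. Consequently, every neighborhood in $G$ contains at least $\frac12 10^{-4}n_0^{r-2}$ copies of $K_{r-2}$, and we may take $\beta=\frac12 10^{-4}(r-2)^{-(r-2)}$.\qed

\section{Concluding remarks}\label{sec:conclusion}
\subsection{The constant in the exponent}
Let $f_r(\eps)$ be the largest number of distinct neighborhoods in an $\eps$-ultra maximal $K_r$-free graph. We have shown that $0.367\le(r-2)^{r-2}\eps\log f_r(\eps)\le0.49$ for every $r$ and all small $\eps$. We have not determined the exact constant.

For $r=3$, the limit of $\eps\log f_3(\eps)$ as $\eps\to0$ does exist. To see this, take an $n$-vertex $\eps$-ultra maximal triangle-free graph with $M=f_3(\eps)$ distinct neighborhoods. Let $B$ consist of $j\ge2$ disjoint copies of it, with all weights equal to $\frac1{\eps n}$. Let $\C I$ consist of the $M^j$ unions of one neighborhood from each copy. Lemma~\ref{lem:complete} applies with $t=2M^2$ and $W=j/\eps+2M^2$. Letting $j\to\infty$ gives $\liminf_{\eps'\to0}\eps'\log f_3(\eps')\ge\eps\log f_3(\eps)$, so the limit exists and equals the supremum. Is it equal to $c_0$?

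\subsection{The logarithms in the chromatic bound}
By Theorems~\ref{thm:chi} and~\ref{thm:chilower}, the largest chromatic number of an $\eps$-ultra maximal $K_r$-free graph lies between $\Omega_r(\frac1\eps)$ and $O(\frac1\eps\log^2\frac1\eps)$. It is $\Theta_{r,\beta}(\frac1\eps)$ among graphs in which every neighborhood has $K_{r-2}$-density at least a small fixed $\beta$. We do not know whether the bound $O_r(\frac1\eps)$ holds without this assumption, even for $r=3$.

\begin{thebibliography}{99}
\bibitem{Alon} N.~Alon, \emph{Hitting all maximum independent sets}, arXiv:2103.05998.
\bibitem{BCT} R.~Bourneuf, P.~Charbit and S.~Thomass\'e, \emph{A dense neighborhood lemma: applications of partial concept classes to domination and chromatic number}, arXiv:2504.02992.
\bibitem{ES} P.~Erd\H{o}s and M.~Simonovits, \emph{On a valence problem in extremal graph theory}, Discrete Math. \textbf{5} (1973), 323--334.
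\bibitem{GKMPV} D.~Gerbner, B.~Keszegh, A.~Methuku, B.~Patk\'os and M.~Vizer, \emph{An improvement on the maximum number of $k$-dominating independent sets}, arXiv:1709.04720.
\bibitem{GL} W.~Goddard and J.~Lyle, \emph{Dense graphs with small clique number}, J. Graph Theory \textbf{66} (2011), 319--331.
\bibitem{Hau} D.~Haussler, \emph{Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension}, J. Combin. Theory Ser. A \textbf{69} (1995), 217--232.
\bibitem{HW} D.~Haussler and E.~Welzl, \emph{$\eps$-nets and simplex range queries}, Discrete Comput. Geom. \textbf{2} (1987), 127--151.
\bibitem{HL} X.~Huang and H.~Liu, \emph{Minimum-degree thresholds beyond bounded colourability}, arXiv:2610.39759.
\bibitem{LSSX} H.~Liu, C.~Shangguan, J.~Skokan and Z.~Xu, \emph{Beyond chromatic threshold via the $(p,q)$-theorem, and a sharp blow-up phenomenon}, arXiv:2403.17910. Conference version in SoCG 2024, LIPIcs \textbf{293}, 71:1--71:15.
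\bibitem{Lov} L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.
\bibitem{Luc} T.~{\L}uczak, \emph{On the structure of triangle-free graphs of large minimum degree}, Combinatorica \textbf{26} (2006), 489--493.
\bibitem{MM} J.~W.~Moon and L.~Moser, \emph{On cliques in graphs}, Israel J. Math. \textbf{3} (1965), 23--28.
\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, \emph{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965), 533--540.
\bibitem{Nagy} Z.~L.~Nagy, \emph{On the number of $k$-dominating independent sets}, arXiv:1504.03224.
\bibitem{Nik} V.~Nikiforov, \emph{Chromatic number and minimum degree of $K_r$-free graphs}, arXiv:1001.2070.
\bibitem{OS} H.~Oberkampf and M.~Schacht, \emph{On the structure of dense graphs with bounded clique number}, Combin. Probab. Comput. \textbf{29} (2020), 641--649.
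\bibitem{Rad} J.~Radhakrishnan, \emph{An entropy proof of Bregman's theorem}, J. Combin. Theory Ser. A \textbf{77} (1997), 161--164.
\bibitem{Tho} C.~Thomassen, \emph{On the chromatic number of triangle-free graphs of large minimum degree}, Combinatorica \textbf{22} (2002), 591--596.
\bibitem{Zyk} A.~A.~Zykov, \emph{On some properties of linear complexes}, Mat. Sbornik N.S. \textbf{24(66)} (1949), 163--188.
\end{thebibliography}

\end{document}
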